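\documentclass[11pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem*{Corollaryx}{Corollary}

\newcommand{\prf}{\par\noindent{\sc Proof.}\quad}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}\ }
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\MM}{{\mathscr M}}
\newcommand{\Grp}{{\mathscr G}}
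\newcommand{\wX}{{\widetilde X}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Three Quadrics and Enriques Surfaces]{Three Quadrics and the
Arithmetic Moduli of Enriques Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J10, 13D02}

\begin{abstract}
  We give a short proof, the same in all characteristics, of Liedtke's theorem
  that the canonical double cover of an Enriques surface is birational to a
  complete intersection of three quadrics in $\PP^5$. It plays two regular
  sequences against each other and uses no geometry of curves. His results on
  lifting and on the moduli stack then follow from an explicit quotient
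  presentation. We also correct one assertion: the stack is Deligne--Mumford over
  $\ZZ[\frac16]$, but not in characteristic $3$.
\end{abstract}

\maketitle

\section*{Introduction}

Away from characteristic $2$, an Enriques surface is the quotient of a K3 surface
by a free involution. Enriques saw that this K3 surface is in general an
intersection of three quadrics in $\PP^5$, and Cossec \cite{Co} and Verra
\cite{Ve} proved that it is always birational to one. Lang \cite{La} lifted these
Enriques surfaces over the Witt ring.

In characteristic $2$, Bombieri and Mumford \cite{BM} found three types of
Enriques surfaces. The involution is replaced by one of the group schemes
$\ZZ/2\ZZ$, $\mu_2$, $\alpha_2$, and the canonical double cover need not be
normal. Using an idea of Reid, they obtained surfaces of each type as quotients of
intersections of three quadrics. Liedtke \cite{Li} proved that every Enriques
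surface arises in this way, and deduced from this both lifting to characteristic
zero and the structure of the moduli stack. These results were taken further in
\cite{EHS}, and \cite{CDL} gives a general account of the subject.
\medskip

The purpose of this article is to give a simpler proof of Liedtke's theorems.
The first of them carries the weight.

\begin{Theoremx}
  The canonical double cover $\wX$ of a smooth Enriques surface admits a
  birational morphism onto a complete intersection of three quadrics in $\PP^5$.
  The covering group scheme acts linearly on $\PP^5$, and the quadrics are
  invariant.
\end{Theoremx}

The proof in \cite[Section 2]{Li} adapts the methods of Saint-Donat \cite{SD} and
Cossec to the singular surface $\wX$. Birationality is obtained from the
classification of surfaces of minimal degree. One then passes to a singular
canonical curve on $\wX$, finds a simple trisecant, applies Schreyer's version of
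Petri's theorem \cite{Sch}, and excludes trigonality by means of genus-one
pencils. Inseparable covers require separate arguments.

We need none of these steps. The group action is encoded in a single operator
$\delta$ on the section ring $R$ of $\wX$. Both the kernel and the image of
$\delta$ on $R_1$ are spanned by regular sequences, and a non-zero linear syzygy
among the quadrics cannot have all its coefficients in the span of a regular
sequence. If $z$ is a linear syzygy, then the image of $\delta$ gives
$\delta z=0$, and after that the kernel gives $z=0$. A count of plane cubics
finishes the proof. Birationality, projective normality and invariance of the
equations come out together.

The remaining results concern {\em Cossec--Verra polarizations}, that is, nef
invertible sheaves $\cL$ with $\cL^2=4$ and $\cL\cdot F\geq2$ for every genus-one
pencil $|2F|$. Each smooth Enriques surface has one, and it becomes ample on a
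model with Du~Val singularities.

\begin{Theoremx}
  Let $X$ be an Enriques surface with at worst Du~Val singularities and an ample
  Cossec--Verra polarization, over an algebraically closed field $k$ of positive
  characteristic. Then $X$ has a projective lift over $W(k)$ unless it is
  supersingular. In that case it has one over $W(k)[\sqrt2]$, and no lift over
  $W(k)$.
\end{Theoremx}

\begin{Corollaryx}
  Every smooth Enriques surface has a smooth projective lift to characteristic
  zero.
\end{Corollaryx}

Let $\MM$ be the stack of Enriques surfaces with at worst Du~Val singularities
and an ample Cossec--Verra polarization.

\begin{Theoremx}
  $\MM$ is a quasi-separated Artin stack of finite type over $\ZZ$.
  \begin{enumerate}
  \item For $p\neq2$, the stack $\MM\otimes\FF_p$ is smooth, irreducible and
    unirational of dimension $10$.
  \item The stack $\MM\otimes\FF_2$ has two components $\MM^{\mu_2}$ and
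    $\MM^{\ZZ/2\ZZ}$, each smooth and unirational of dimension $10$. They meet
    transversally in the supersingular locus $\MM^{\alpha_2}$, which is smooth,
    irreducible and unirational of dimension $9$. Its complements in the two
    components are the singular and the classical locus, respectively.
  \item $\MM\otimes\ZZ[\frac16]$ is Deligne--Mumford, but $\MM\otimes\FF_3$ is
    not.
  \end{enumerate}
\end{Theoremx}

Part (3) differs from \cite{Li}, where the Deligne--Mumford property is asserted
for all $p\neq2$. This is the only assertion of the three theorems that we do not
recover in full. It fails for $p=3$ by the explicit example of Proposition
\ref{prop:three}, and we prove it for all other $p\neq2$.

The idea of obtaining lifts and moduli by varying the invariant quadrics is
Liedtke's, as is the map from $\MM$ to the stack of group schemes of length $2$.
We add that the fibers of this map are quotients of open subsets of a
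Grassmannian by a smooth group. This gives algebraicity, smoothness and dimension
at once, without a separate deformation theory. No result of \cite{Li} is used.
Its last section, on stacks of smooth surfaces, is not treated here.
\medskip

The plan is the following.

Section \ref{sec:gen} states the classical facts that we use and introduces
$\delta$. The theorem on three quadrics is proved in Section \ref{sec:quadrics}.
In Section \ref{sec:moduli} we extend it to families and derive the lifting
results and the structure of $\MM$. Section \ref{sec:aut} deals with the
Deligne--Mumford property.

\section{Generalities on Enriques Surfaces}
\label{sec:gen}

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$, and
base schemes are Noetherian.

\subsection{Linear systems and polarizations}
By the classification of surfaces, a smooth projective surface $X$ over $k$ is an
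Enriques surface if and only if $\omega_X$ is numerically trivial and
$\chi(\OO_X)=1$. In particular, $h^1(\OO_X)=h^2(\OO_X)$. For a big and nef
invertible sheaf $\cL$, let $\Phi(\cL)$ be the minimum of $\cL\cdot F$ over all
genus-one pencils $|2F|$. We use the following standard facts.

\begin{enumerate}
\item[(E1)] The group scheme $\Pic^\tau(X)$ has length $2$, and its group of
  $k$-points is generated by $\omega_X$. For $p=2$, one calls $X$ {\em classical},
  {\em singular} or {\em supersingular} according as it is $\ZZ/2\ZZ$, $\mu_2$ or
  $\alpha_2$. It determines a torsor $\pi:\wX\to X$ under the Cartier dual
  $G:=\Pic^\tau(X)^D$, the {\em canonical double cover}. The surface $\wX$ is
  integral and Gorenstein, with $\omega_{\wX}\iso\OO_{\wX}$ and
  $H^1(\OO_{\wX})=0$. See \cite[\S3]{BM} and \cite[Chapter I]{CD}.
\item[(E2)] A big and nef $\cL$ has no higher cohomology, and so
  $h^0(\cL)=\frac12\cL^2+1$. See \cite[Theorem 1.5.1 and Corollary 3.1.3]{CD}.
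\item[(E3)] A big and nef $\cL$ is globally generated if and only if
  $\Phi(\cL)\geq2$. See \cite[Propositions 3.1.4, 3.1.6 and Theorem 4.4.1]{CD}.
\item[(E4)] $\Num(X)$ is the orthogonal sum of a hyperbolic plane and the
  negative definite lattice $E_8$. Up to sign, every class of positive square is
  carried to a nef class by reflections in $(-2)$-curves. See
  \cite[Chapters II.5 and III.2]{CD}.
\end{enumerate}

From now on, an {\em Enriques surface} $X$ may have Du~Val singularities. We ask
that its minimal resolution $\nu$ be an Enriques surface in the above sense, and
put $\Phi(\cL):=\Phi(\nu^*\cL)$. Then (E1), (E2) and (E3) remain true. Indeed,
$R\nu_*\OO=\OO_X$ and $\nu^*\omega_X$ is the canonical sheaf. So $\nu^*$ preserves
the cohomology of invertible sheaves, and it is injective and \'etale on Picard
schemes, hence an isomorphism on $\Pic^\tau$. The two canonical covers thus
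correspond under base change by $\nu$. The properties of $\wX$ descend by flat
base change and the projection formula.

\begin{Definition}
  A {\em Cossec--Verra polarization} is a nef invertible sheaf $\cL$ with
  $\cL^2=4$ and $\Phi(\cL)\geq2$.
\end{Definition}

This condition is numerical. On a smooth surface it is equivalent to the one in
\cite{Li}, that $|\cL|$ contain an irreducible curve with $C^2=4$ and
$\Phi(C)=2$, by (E3) and \cite[Proposition 3.1.4 and Lemma 3.6.1]{CD}. The next
statement is well known.

\begin{Proposition}
  \label{prop:exist}
  Every smooth Enriques surface $X$ has a Cossec--Verra polarization. Each such
  polarization is the pull-back of an ample one under a minimal resolution
  $\nu:X\to X'$ of an Enriques surface $X'$.
\end{Proposition}

\prf
Let $e,f$ be isotropic generators of the hyperbolic plane with $e\cdot f=1$.
Choose $v\in E_8$ with $v^2=-4$ and put $h:=2e+2f+v$, so that $h^2=4$. Up to
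sign, a non-zero isotropic class is $g=me+nf+w$ with $m,n\geq0$, $m+n\geq1$ and
$w^2=-2mn$. Then
$$
  h\cdot g\,\geq\,2(m+n)-2\sqrt{2mn}.
$$
The right side is at least $2$ if $mn=0$, and at least $(2-\sqrt2)(m+n)>1$
otherwise. So $|h\cdot g|\geq2$ for all such $g$. Isometries preserve this
property, and (E4) yields a Cossec--Verra polarization.

By (E2) and (E3), any such polarization defines a generically finite morphism to
$\PP^2$. Let $X\to X'\to\PP^2$ be its Stein factorization. By the Hodge index
theorem and adjunction, only $(-2)$-curves are contracted. Hence $X'$ has Du~Val
singularities \cite{Ar62}, and the pull-back of $\OO_{\PP^2}(1)$ to $X'$ is ample.
\qed

\subsection{Group schemes of length two}
By \cite[Theorem 2]{OT}, a finite flat group scheme of length $2$ is locally
isomorphic to
$$
  G_{a,b}\,:=\,\Spec\OO[t]/(t^2-at),\qquad
  t\,\mapsto\,t\otimes1+1\otimes t-b\,t\otimes t,
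$$
where $ab=2$. More precisely, if $\Grp$ is the stack of such group schemes, then
$$
  T\,:=\,\Spec\ZZ[a,b]/(ab-2)\,\longrightarrow\,\Grp
$$
is a $\GG_m$-torsor, with $\GG_m$ scaling $a$ and $b$ inversely. We have
$G_{a,b}^D\iso G_{b,a}$. Over $k$, the group $G_{a,b}$ is $\ZZ/2\ZZ$ if $a\neq0$,
is $\mu_2$ if $b\neq0$, and is $\alpha_2$ if $a=b=0$.

Let $G=G_{a,b}$, and write the coaction on a representation as
$v\mapsto v\otimes1+\delta v\otimes t$. Coassociativity says that
$\delta^2=-b\delta$. Thus representations are modules over
$\Lambda:=\OO[\delta]/(\delta^2+b\delta)$, and the invariants are the kernel of
$\delta$. On tensor products and on $G$-algebras,
\begin{equation}
  \label{eq:leibniz}
  \delta(uv)\,=\,\delta u\cdot v+u\cdot\delta v+a\,\delta u\cdot\delta v .
\end{equation}

\begin{Lemma}
  \label{lem:torsor}
  Let $\pi:Y\to X$ be a $G$-torsor and
  $\cN:=\delta(\pi_*\OO_Y)\subset\pi_*\OO_Y$. Then $\cN$ is invertible, the
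  sequence
  $$
    0\,\to\,\OO_X\,\to\,\pi_*\OO_Y\,\stackrel{\delta}{\longrightarrow}\,
    \cN\,\to\,0
  $$
  is exact, and local generators of $\cN$ are units on $Y$. In particular,
  $\pi^*\cN\iso\OO_Y$.
\end{Lemma}

\prf
This can be checked on the trivial torsor. There $\delta1=0$,
$\delta t=1-bt$ and $(1-bt)^2=1$.
\qed\medskip

The representation $V=\Lambda^3$ has a basis $x_1,x_2,x_3,y_1,y_2,y_3$ with
$\delta x_i=0$ and $\delta y_i=x_i-by_i$. We put
$$
  V_+\,:=\,\ker\delta\,=\,\langle x_i\rangle
  \qquad\mbox{and}\qquad
  V_-\,:=\,\delta V\,=\,\langle x_i-by_i\rangle .
$$
These submodules are complementary if $b$ is a unit, and equal if $b=0$. Their
zero loci in $\PP^5=\Proj\Sym V$ will be called the {\em fixed planes}.

\begin{Lemma}[Bombieri--Mumford {\cite[\S3]{BM}}]
  \label{lem:BM}
  Over any base, $(\Sym^2V)^G$ is a free direct summand of $\Sym^2V$ of rank
  $12$, with basis
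  $$
    x_ix_j\ \ (i\leq j),\qquad y_i^2-a\,x_iy_i,\qquad
    x_iy_j+x_jy_i-b\,y_iy_j\ \ (i<j).
  $$
  Outside the fixed planes, $G$ acts freely on $\PP^5$.
\end{Lemma}

\prf
From \eqref{eq:leibniz} we get
$$
  \delta(x_iy_j)=x_ix_j-b\,x_iy_j,\qquad
  \delta(y_iy_j)=a\,x_ix_j-x_iy_j-x_jy_i,
$$
so the twelve quadrics are invariant. The monomials $x_iy_j$ $(i\leq j)$ and
$y_iy_j$ $(i<j)$ complete them to a basis. The images of these nine monomials
under $\delta$ are linearly independent: look first at the coefficients of
$x_jy_i$ $(i<j)$, and then at those of $x_ix_j$.

The stabilizer of a geometric point $\ell:V\to k$ is trivial or all of $G$. In
the latter case $\ell\circ\delta$ equals $0$ or $-b\ell$, so that $\ell$ kills
$V_-$ or $V_+$.
\qed

\section{Complete intersections of three quadrics}
\label{sec:quadrics}

Let $X$ be an Enriques surface with an ample Cossec--Verra polarization $\cL$,
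and let $\pi:\wX\to X$ be its canonical double cover, with group $G=G_{a,b}$. We
set
$$
  R:=\bigoplus_{n\geq0}H^0(\wX,\pi^*\cL^{\otimes n}),\qquad
  V:=R_1,\qquad S:=\Sym V,\qquad I:=\ker(S\to R).
$$
Then $\wX=\Proj R$, and $G$ acts on all of these. Let $V_+$ and $V_-$ be the
kernel and the image of $\delta$ on $V$.

\subsection{Two regular sequences}

\begin{Lemma}
  \label{lem:regular}
  We have $V\iso\Lambda^3$. If $E$ is either of $V_+$ and $V_-$, then
  \begin{enumerate}
  \item $E$ has dimension $3$ and no common zero on $\wX$,
  \item $R$ is a free module over $P:=\Sym E$, and
  \item the graded pieces of $A:=R/ER$ have dimensions $1,3,3,1$, and the
    multiplication $A_1\times A_2\to A_3$ is a perfect pairing.
  \end{enumerate}
\end{Lemma}

\prf
We tensor the sequence of Lemma \ref{lem:torsor} with $\cL^{\otimes n}$. As $\cN$
is numerically trivial, (E2) gives
\begin{equation}
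  \label{eq:vanishing}
  H^i(\wX,\pi^*\cL^{\otimes n})\,=\,0\qquad\mbox{for }i,n>0 .
\end{equation}
It also shows that $V_+=H^0(\cL)$ and $V_-=H^0(\cL\otimes\cN)$, both of dimension
$3$, and that $\dim V=6$. Both sheaves are globally generated by (E3). Since
local generators of $\cN$ are units on $\wX$, this proves (1). An operator of
rank $3$ on $k^6$ with $\delta^2=-b\delta$ is unique up to conjugation, whence
$V\iso\Lambda^3$.

By (1), $E$ defines a finite morphism $g:\wX\to\PP^2$, and $g_*\OO_{\wX}$ is
locally free because $\wX$ is Cohen--Macaulay. All its twists have vanishing
$H^1$, by \eqref{eq:vanishing}, (E1) and Serre duality. By Horrocks' criterion
\cite{Ho} it is a sum of invertible sheaves, which is (2).

Since $\omega_{\wX}$ is trivial, duality for $g$ gives an isomorphism
$R\iso\Hom_P(R,P)(-3)$ of graded $R$-modules. Reducing modulo $E$, we find
$A\iso\Hom_k(A,k)(-3)$. As $A_0=k$ and $A_1=V/E$, this is (3).
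\qed

\subsection{The equations}

\begin{Theorem}
  \label{thm:quadrics}
  The map $S\to R$ is surjective, and $I$ is generated by a regular sequence of
  three $G$-invariant quadrics. Thus $\pi^*\cL$ embeds $\wX$ equivariantly into
  $\PP^5$ as their complete intersection, disjoint from the fixed planes.
\end{Theorem}

\prf
Let $E$ be $V_+$ or $V_-$. A basis $w_1,w_2,w_3$ of $E$ is a regular sequence in
$S$ and, by Lemma \ref{lem:regular}, in $R$. In either ring, the relations
$\sum w_if_i=0$ are therefore exactly the Koszul relations
\begin{equation}
  \label{eq:koszul}
  f_i\,=\,\sum_j g_{ij}w_j\qquad\mbox{with $(g_{ij})$ alternating.}
\end{equation}
Let $m:V\otimes I_2\to S_3$ be the multiplication map.

\step{Step 1. We have $I_2\cap EV=0$, and $m$ is injective on $E\otimes I_2$.}
If $\sum w_if_i$ with $f_i\in V$ vanishes in $R$, then \eqref{eq:koszul} holds in
$R_1=S_1$, and so the sum vanishes in $S$. Next, if $\sum w_if_i=0$ in $S$ with
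$f_i\in I_2$, then \eqref{eq:koszul} gives $f_i\in I_2\cap EV=0$.

\step{Step 2. $G$ acts trivially on $I_2$.}
By \eqref{eq:leibniz} we have $\delta S_2\subseteq V_-V$. Hence
$\delta I_2\subseteq I_2\cap V_-V=0$.

\step{Step 3. The map $m$ is injective.}
By Step 2, $\delta$ acts on $V\otimes I_2$ through the first factor. Suppose that
$m(z)=0$. Then $m(\delta z)=0$ and $\delta z\in V_-\otimes I_2$, so $\delta z=0$
by Step 1. This means that $z\in V_+\otimes I_2$, so $z=0$ by Step 1 again.

\step{Step 4. Reduction to three variables.}
Now take $E=V_+$. Let $\bar S:=S/ES$, a polynomial ring in three variables, let
$A:=R/ER$, and let $J:=\ker(\bar S\to A)$. The map $I_2\to J_2$ is injective by
Step 1. It is surjective because $EV\subset S_2$ maps onto $ER_1$.

We claim that $\bar S_1\otimes J_2\to\bar S_3$ is injective. Let
$z\in V\otimes I_2$ satisfy $m(z)=\sum w_if_i$ with $f_i\in S_2$. This sum
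vanishes in $R$, so \eqref{eq:koszul} holds in $R$ with $g_{ij}\in V$.
Subtracting $\sum_jg_{ij}w_j$ from $f_i$ does not change the sum, and so we may
assume that $f_i\in I_2$. By Step 3, $z=\sum w_i\otimes f_i$ lies in
$E\otimes I_2$, as claimed.

\step{Step 5. Counting.}
We have $\dim J_2\geq\dim\bar S_2-\dim A_2=3$, whereas Step 4 gives
$3\dim J_2\leq\dim\bar S_3=10$. So $\dim J_2=3$, and $\bar S_2\to A_2$ is onto.
Since $A_3=A_1A_2$, the whole map $\bar S\to A$ is onto. In particular
$\dim J_3=9$, and so $J_3=\bar S_1J_2$.

Suppose that the conics in $J_2$ pass through a common point. Then $J_3$ is the
space of all cubics through that point. A non-zero linear form $\ell$ vanishing
there satisfies $\ell A_2=0$, which contradicts Lemma \ref{lem:regular}(3).

So there is no such point, and bases of $E$ and $I_2$ together form a regular
sequence in $S$. Hence $S/(I_2)$ is free of rank $8$ over $P=\Sym E$. By
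Nakayama's lemma it maps onto $R$, which is free of rank $8$, too. Therefore
$S/(I_2)\iso R$.
\qed

\begin{Remark}
  Step 4 is an instance of the invariance of Koszul cohomology under linear
  sections \cite{Gr}. It is also classical that linear syzygies distinguish
  trigonal canonical curves of genus $5$ from complete intersections, see
  \cite{Sch}. That $\cL$ and its twist keep $\wX$ away from the fixed planes is
  used in \cite{Co} and \cite{Li} to prove birationality. The new point is that
  the same fact rules out linear syzygies, by Steps 1 to 3.
\end{Remark}

\begin{Corollary}
  Let $X$ be a smooth Enriques surface and $\cL$ a Cossec--Verra polarization.
  Then $|\pi^*\cL|$ defines an equivariant birational morphism from $\wX$ onto a
  complete intersection of three invariant quadrics in $\PP^5$. It is the base
  change of the contraction $\nu:X\to X'$ of the curves orthogonal to $\cL$, along
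  the canonical double cover of $X'$.
\end{Corollary}

\prf
Apply Theorem \ref{thm:quadrics} to the surface $X'$ of Proposition
\ref{prop:exist}, and recall that $\wX=\wX'\times_{X'}X$.
\qed\medskip

Since $\cL$ always exists, the first theorem of the introduction is proved.

\section{Polarized Moduli and Lifting}
\label{sec:moduli}

A {\em family} is a flat and proper morphism $f:\cX\to B$ of algebraic spaces
whose geometric fibers are Enriques surfaces, possibly with Du~Val singularities.
The objects of the stack $\MM$ are families together with a section of
$\Pic(\cX/B)$ that is an ample Cossec--Verra polarization on each geometric
fiber. \'Etale locally on $B$, such a section comes from an invertible sheaf.
Scalars acting on this sheaf do not count as automorphisms.

\subsection{Picard scheme and double cover}
The following result is due to Ekedahl and Shepherd-Barron, see
\cite[Section 4]{Li}. They use the count below at the origin of the Picard
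scheme, and formal Brauer groups elsewhere. In fact the count works at every
point.

\begin{Proposition}
  \label{prop:pic}
  For every family, $\Pic(\cX/B)$ is flat and locally quasi-finite over $B$. If
  the family is polarized or $B$ is Artinian, then $\Pic^\tau(\cX/B)$ is finite
  and flat of length $2$.
\end{Proposition}

\prf
By \cite[Theorem 7.3]{Ar69}, $\Pic(\cX/B)$ is an algebraic space, locally of
finite type. Its fibers are zero-dimensional by (E1). To check flatness, we may
assume that $B=\Spec C$, with $C$ complete local with residue field $k$. Let $X$
be the special fiber and $r:=h^1(\OO_X)=h^2(\OO_X)$. Deformations of an
invertible sheaf have tangent space $H^1(\OO_X)$ and obstructions in
$H^2(\OO_X)$. So the completed local ring at any $k$-point has the form
$$
  C[[t_1,\ldots,t_r]]/(f_1,\ldots,f_r).
$$
Its reduction modulo the maximal ideal of $C$ is Artinian. Hence the $f_i$ reduce
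to a regular sequence, and the ring is finite and flat over $C$.

The Artinian case is now clear. A polarized family is \'etale locally projective
with integral geometric fibers, so $\Pic^\tau$ is open in $\Pic$, separated and
of finite type \cite[Theorems 9.4.8 and 9.6.16]{Kl}. Being quasi-finite and flat
with fibers of constant length, it is finite \cite[Lemme II.1.19]{DR}.
\qed\medskip

We obtain a morphism $\MM\to\Grp$ that sends a family to
$G:=\Pic^\tau(\cX/B)^D$. By \cite[Proposition (6.2.1)]{Ra} there is an
isomorphism of fppf sheaves
\begin{equation}
  \label{eq:raynaud}
  R^1f_*G\,\iso\,{\mathcal H}om\big(G^D,\Pic(\cX/B)\big).
\end{equation}
Thus, fppf locally on $B$, the inclusion of $G^D$ defines a $G$-torsor
$\pi:\widetilde\cX\to\cX$. It is locally unique, and its automorphism group is
$G$.

\subsection{Equations in families}
By Lemma \ref{lem:BM}, the rank $3$ subbundles $Q\subset(\Sym^2\Lambda^3)^G$ are
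parametrized by $T\times\Gr(3,12)$. Let $Y_Q\subset\PP^5$ be the zero scheme of
$Q$.

Consider the open set where $Y_Q$ misses the fixed planes. There $Y_Q$ is finite
over $\PP^2$, so the $Y_Q$ form a flat family of complete intersection surfaces,
on which $G$ acts freely. Hence the quotients $X_Q:=Y_Q/G$ form a flat family,
the maps $Y_Q\to X_Q$ are torsors, and $\OO(1)$ descends to an ample sheaf
$\cL_Q$. Having at worst Du~Val singularities is an open condition in a flat and
proper family of surfaces \cite[Proposition 6.1]{Li08}. Imposing it on $X_Q$, we
obtain an open subscheme
$$
  U\,\subseteq\,T\times\Gr(3,12).
$$

\begin{Proposition}
  \label{prop:family}
  Over $U$, the pair $(X_Q,\cL_Q)$ is an object of $\MM$, and the torsor $Y_Q$
  induces an isomorphism $G^D\iso\Pic^\tau(X_Q/U)$. Conversely, let an object of
  $\MM$ over $B$ and an isomorphism $G_{a,b}^D\iso\Pic^\tau$ be given. Then, fppf
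  locally on $B$, these data are pulled back from $U$.
\end{Proposition}

\prf
The first assertion can be checked on geometric fibers $\pi:Y\to X$. As a
complete intersection of three quadrics, $Y$ has $\omega_Y\iso\OO_Y$,
$\chi(\OO_Y)=2$ and $h^0(\OO_Y)=1$. The sheaf $\cN$ of Lemma \ref{lem:torsor} is
numerically trivial. From $\omega_Y\iso\pi^*(\omega_X\otimes\cN^{-1})$ we see
that $\omega_X$ is numerically trivial, and $2=\chi(\OO_X)+\chi(\cN)$ gives
$\chi(\OO_X)=1$. So $X$ is an Enriques surface. The sheaf $\cL_Q$ has square
$8/2=4$ and is generated by $x_1,x_2,x_3$, so it is a Cossec--Verra polarization
by (E3). The torsor is non-trivial, since $h^0(\OO_Y)=1$. By \eqref{eq:raynaud}
it gives a non-zero map $G^D\to\Pic^\tau(X)$, which is an isomorphism because
both groups have length $2$.

Conversely, we may assume that $\cL$ and $\pi:\widetilde\cX\to\cX$ exist over
$B$. By \eqref{eq:vanishing}, the sheaves $R_n:=(f\pi)_*\pi^*\cL^{\otimes n}$
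are locally free and commute with base change. The $\Lambda$-bases of $R_1$ form
an open subscheme of the vector bundle $R_1^{\oplus3}$, and it surjects onto $B$
by Lemma \ref{lem:regular}. So we may assume that $R_1=V=\Lambda^3$. By Theorem
\ref{thm:quadrics} and Nakayama's lemma, $\Sym V\to R$ is surjective. Its kernel
then commutes with base change, and so it is generated by a subbundle
$Q\subset\Sym^2V$ of rank $3$. By Step 1 of the proof of Theorem
\ref{thm:quadrics}, the map of vector bundles $Q\to\Sym^2(V/V_-)$ is injective on
all fibers, hence injective. Therefore $\delta Q\subseteq Q\cap V_-V=0$. Thus $Q$
is a point of $U$, and $\widetilde\cX=Y_Q$.
\qed\medskip

Every fiber of $U\to T$ is non-empty and contains points for which $X_Q$ is
smooth. For $p=2$ this is the construction of \cite[\S3]{BM}. For $p\neq2$ it
follows from the next example, which we shall need again.

\begin{Example}
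  \label{ex:conics}
  Let $p\neq2$, and let $z_1,z_2,z_3$ be a basis of $V_-$. Take three distinct
  smooth conics $q_i(x)$ without a common point, and let $Y$ be given by
  $$
    z_1^2=q_1(x),\qquad z_2^2=q_2(x),\qquad z_3^2=q_3(x).
  $$
  Then $Y$ misses the fixed planes, and it is smooth except over points where two
  of the conics, say $q_1$ and $q_2$, are tangent. In formal coordinates at such
  a point, $q_1=u$ and $q_2=\varepsilon^2(u-g(v))$, where $\varepsilon$ is a unit
  and $g$ has finite order $n\geq2$. So $Y$ has the equation
  $z_1^2-(z_2/\varepsilon)^2=g(v)$, which is a singularity of type $A_{n-1}$. As
  $Y\to Y/G$ is \'etale, we get a point of $U$. For general conics, $Y/G$ is
  smooth.
\end{Example}

\subsection{Lifting to characteristic zero}

\begin{Theorem}
  \label{thm:lifting}
  Let $p>0$, and let $X$ be an Enriques surface over $k$ with an ample
  Cossec--Verra polarization.
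  \begin{enumerate}
  \item A non-supersingular $X$ has a projective lift over $W(k)$.
  \item A supersingular $X$ has a projective lift over $W(k)[\sqrt2]$, and no
    lift over $W(k)/4$.
  \end{enumerate}
\end{Theorem}

\prf
Write $X=X_Q$ for a point $(a,b,Q)\in U(k)$. If $a$ or $b$ is non-zero, we lift
it to a unit of $C:=W(k)$ and solve $ab=2$ for the other. If $a=b=0$, we lift
both to $\sqrt2$ in $C:=W(k)[\sqrt2]$. Then we lift $Q$ to any $C$-point of the
Grassmannian. Since $U$ is open and $C$ is local, the result lies in $U(C)$, and
it gives the required lift of $X$.

By Proposition \ref{prop:pic}, a lift of a supersingular surface over $W(k)/4$
would give $a,b\in2W(k)/4$ with $ab=2$. This is impossible.
\qed

\begin{Corollary}
  Every smooth Enriques surface $X$ over $k$, with $p>0$, lifts to a smooth
  projective scheme over a discrete valuation ring that is finite over $W(k)$.
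\end{Corollary}

\prf
We lift the surface $X'$ of Proposition \ref{prop:exist}. By
\cite[Theorem 3]{Ar74}, after a finite extension of the base ring, this lift has
a simultaneous minimal resolution $\cX$, which is a smooth algebraic space with
special fiber $X$. By Proposition \ref{prop:pic}, the completed local ring of its
Picard space at an ample class of $X$ is finite and flat over the base. So this
class lifts after another finite extension. By Grothendieck's existence theorem,
the formal completion of $\cX$ then comes from a projective scheme.
\qed

\subsection{The moduli stack}
Let $H:=\GL_3(\Lambda)$ be the group scheme over $T$ of equivariant automorphisms
of $V=\Lambda^3$. It is open in an affine space of dimension $18$ over $T$, and
it acts on $U$. The scalars and the action of $G$ on $V$ form a flat central
subgroup $K:=\GG_m\times G$ of $H$, which acts trivially on $U$. The quotient
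$\bar H:=H/K$ is smooth and of finite type over $T$, of relative dimension $17$.

\begin{Theorem}
  \label{thm:quotient}
  There is an isomorphism $\MM\times_\Grp T\iso[U/\bar H]$. In particular, $\MM$
  is a quasi-separated Artin stack of finite type over $\ZZ$, and $\MM\to\Grp$ is
  smooth of relative dimension $10$.
\end{Theorem}

\prf
Proposition \ref{prop:family} gives a morphism $U\to\MM\times_\Grp T$ that is
fppf locally essentially surjective. It remains to compare isomorphisms. Let
$Q,Q'\in U(B)$ lie over the same point of $T$. We recover $V$ and $Q$ from
$(Y_Q,\OO(1))$ as the linear forms and the quadratic relations among them. So the
elements of $H(B)$ that carry $Q'$ to $Q$ are the equivariant isomorphisms
$(Y_Q,\OO(1))\to(Y_{Q'},\OO(1))$. By descent, these are the isomorphisms
$X_Q\to X_{Q'}$ together with isomorphisms of the invertible sheaves and of the
torsors.

On the other hand, by \eqref{eq:raynaud}, an isomorphism in $\MM\times_\Grp T$ is
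an isomorphism $X_Q\to X_{Q'}$ for which the invertible sheaves, as well as the
torsors, become isomorphic fppf locally on $B$. The choices of these two further
isomorphisms form a torsor under $\GG_m\times G=K$. This proves the first
assertion.

So $U\to\MM$ is the composition of an $\bar H$-torsor and a $\GG_m$-torsor. It is
representable, smooth, surjective and of finite type. Hence $\MM$ is algebraic
and of finite type, and it is quasi-separated because $U\times_\MM U$ is
Noetherian. Finally, $U$ is smooth over $T$ of relative dimension $27$, and
$27-17=10$.
\qed

\begin{Corollary}
  Parts {\rm (1)} and {\rm (2)} of the theorem on $\MM$ in the introduction hold
  over every field $F$ of the respective characteristic. In each of the
  irreducible stacks occurring there, the smooth surfaces form a dense open
  substack.
\end{Corollary}

\prf
The cover $U\to\MM$ is smooth of relative dimension $18$, and $U$ meets every
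fiber of $T\times\Gr(3,12)\to T$. If $2\neq0$ in $F$, then $T_F\iso\GG_m$. So
$U_F$ is a smooth rational variety of dimension $28$, which gives (1).

If $2=0$ in $F$, then $T_F$ is the union of the lines $\{b=0\}$ and $\{a=0\}$,
which cross transversally at the origin. These three loci are $\GG_m$-stable, and
so they define closed substacks $\MM^{\mu_2}$, $\MM^{\ZZ/2\ZZ}$ and
$\MM^{\alpha_2}$. Their preimages in $U_F$ are smooth rational varieties of
dimensions $28$, $28$ and $27$, the first two crossing transversally in the
third. Since $\Pic^\tau=G_{b,a}$, a surface is singular if $a\neq0$, classical if
$b\neq0$, and supersingular at the origin. This gives (2). The last assertion
holds because smoothness is an open condition that is satisfied somewhere in
every fiber of $U\to T$.
\qed

\section{Automorphisms of Polarized Surfaces}
\label{sec:aut}

A quasi-separated Artin stack is Deligne--Mumford if and only if the automorphism
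group schemes of its geometric points have trivial Lie algebras. So the two
propositions below prove part (3) of the theorem on $\MM$.

Let $p\neq2$ and $(X,\cL)=(X_Q,\cL_Q)$. Then $G$ has no automorphisms, and Theorem
\ref{thm:quotient} identifies $\Aut(X,\cL)$ with the stabilizer of $Q$ in
$H=\GL(V_+)\times\GL(V_-)$, modulo the smooth group $K$. Its Lie algebra thus
consists of the endomorphisms $D$ of $V$ that preserve $V_+$ and $V_-$ and, acting
as derivations, preserve $Q$, taken modulo scalars.

\begin{Proposition}
  If $p\neq2,3$, then every such $D$ is a scalar.
\end{Proposition}

\prf
We have $Q\subset\Sym^2V_+\oplus\Sym^2V_-$. Since $Y_Q$ misses the fixed planes,
$Q$ projects isomorphically onto a net of conics without base points in each
summand. The two parts of the Jordan decomposition of $D$ also preserve $V_\pm$
and $Q$, so we may treat them separately.

Let $D$ be nilpotent, so that $D^3=0$ on $Q$. Suppose that it is non-zero on, say,
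$V_+$. Choose a basis with $Dx_1=x_2$, $Dx_2=\varepsilon x_3$ and $Dx_3=0$, where
$\varepsilon\in\{0,1\}$. Having no base point, the net contains a conic $q$ in
which $x_1^2$ has coefficient $1$. If $\varepsilon=1$, then $D^4q=6x_3^2\neq0$, a
contradiction. If $\varepsilon=0$, then $x_2$ divides $Dq$, and $D^2q=2x_2^2$. So
$q$, $Dq$, $D^2q$ span the net, which then has base points at $x_2=q=0$. Hence
$D=0$.

Let $D$ be semisimple, with eigenvalues $\lambda_1,\lambda_2,\lambda_3$ on $V_+$.
An eigenvalue $\lambda$ of multiplicity $r$ defines a $\PP^{r-1}\subseteq\PP^2$,
on which all eigenconics of eigenvalue other than $2\lambda$ vanish. As the net
has no base point there, $2\lambda$ has multiplicity at least $r$ on $Q$. So the
eigenvalues on $Q$ are the $2\lambda_i$. By symmetry, those on $V_-$ are the
$\lambda_i$. Let $x_i\in V_+$ and $z_i\in V_-$ be corresponding eigenbases.

Suppose that the $\lambda_i$ are not all equal. We claim that some $\lambda_i$ is
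simple and satisfies $2\lambda_i\neq\lambda_j+\lambda_l$, where
$\{i,j,l\}=\{1,2,3\}$. This is clear if two eigenvalues agree. If all are
distinct, then equality for both $i=1$ and $i=2$ would give
$3(\lambda_1-\lambda_2)=0$, which proves the claim. Now an eigenvector of
eigenvalue $2\lambda_i$ in $Q$ is a combination of $x_i^2$ and $z_i^2$, hence a
product of two linear forms. This is impossible, because $Y_Q$ is integral and
spans $\PP^5$.
\qed

\begin{Proposition}
  \label{prop:three}
  If $p=3$, then there is a point $(X,\cL)$ of $\MM$ with
  $\mu_3\subseteq\Aut(X,\cL)$.
\end{Proposition}

\prf
We consider
$$
  z_1^2=x_1^2+x_2x_3,\qquad z_2^2=x_2^2+x_1x_3,\qquad z_3^2=x_3^2+x_1x_2 .
$$
The conics on the right are smooth and distinct. At a common zero, multiplying
the equations $x_i^2=-x_jx_l$ gives $2(x_1x_2x_3)^2=0$. So one $x_i$ vanishes,
and then all do. By Example \ref{ex:conics}, we have a point $Q$ of $U$. Let
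$\mu_3$ act with weight $i$ on $x_i$ and $z_i$. The $i$-th equation is homogeneous
of weight $2i$ modulo $3$, so $\mu_3$ stabilizes $Q$. It meets $K$ trivially,
because $K$ acts on $V_+$ by scalars.
\qed

\begin{Remark}
  These equations belong to the Hesse--Godeaux family, which Mukai and Ohashi
  \cite{MO} studied over the complex numbers. In \cite[Section 4]{Li},
  $\Aut(X,\cL)$ is compared with the automorphism group of the minimal
  resolution. This is valid on $k$-points, but vector fields need not lift to the
  resolution. The same phenomenon is known for K3 surfaces with Du~Val
  singularities \cite{Ma}. Smooth Enriques surfaces have no non-zero vector
  fields when $p\neq2$ \cite[Chapter I.4]{CD}, so the open substack of smooth
  surfaces in $\MM\otimes\ZZ[\frac12]$ is Deligne--Mumford.
\end{Remark}

\end{document}
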